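# Progressive Sampling for Top-$K$ Frequent Itemsets: A Proof by Deleting Transactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Pietracaprina, Riondato, Upfal and Vandin, which states that their progressive sampling algorithm approximates the top-$K$ frequent itemsets with probability at least $1-\delta$. The original analysis divides the itemsets into blocks of rapidly growing size, each with its own error tolerance and its own inequality in the stopping condition. We replace this hierarchy by one application of Markov's inequality, to the number of ways of deleting transactions from the sample while keeping an itemset near the top. The sample sizes, accuracy and confidence are unchanged. The proof also shows that all but the first inequality of the stopping condition can be dropped.

## 1 Introduction

The top-$K$ frequent itemsets of a dataset of transactions can be estimated from a random sample. With $m$ candidate itemsets, a sample of size $O(\varepsilon^{-2}\log(m/\delta))$ gives accuracy $\varepsilon$ with confidence $1-\delta$. Progressive sampling tries to do better by starting from a size independent of $m$ and stopping once the sample shows that few itemsets compete for the top positions. The difficulty is that these competitors are chosen by the same sample that estimates their frequencies, so a union bound over them alone is not valid.

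### 1.1 Previous work

Toivonen [14] analyzed sampling for frequent itemsets by combining a tail bound with a union bound. For the top-$K$ problem, Pietracaprina, Riondato, Upfal and Vandin [9] proved a sufficient sample size (their Theorem 1) and the correctness of a progressive algorithm capped at that size (their Theorem 3). The latter is our subject. Their proof partitions the itemsets by true rank into blocks and bounds the error in block $i$ by $(i+1)\varepsilon/2$. It then compares true and sample order statistics to exclude from the output every block except the first. The approach resembles the shell decompositions of learning theory [6].

Later work used VC-dimension [10], Rademacher averages [11], or union bounds over a candidate family [5]. These papers analyze other sample sizes or stopping rules, and we know of no other proof of the theorem of [9].

A gap between the best score and the $(N+1)$-th best has been exploited elsewhere. Chaudhuri, Hsu and Song [1] use it for differentially private maximization, where it makes membership in the top $N$ stable under changes to the data. Dwork et al. [2] show, by a moment argument, that the stability given by differential privacy prevents overfitting. Shi and Barber [13] use such gaps to build confidence intervals for the mean of the largest coordinate of a Gaussian vector.

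Our proof borrows two techniques. The first is to derive Chernoff bounds by counting subsets of successful trials. It appears in [12, 4], and in the form closest to ours in Linial and Luria [7]. The second is the principle behind sample compression bounds [8], that a choice made from part of a sample is independent of the remaining part.

### 1.2 Our contribution

We prove Theorem 3 of [9] with its original constants, together with the sample size bound on which it depends. The only result we quote is Hoeffding's inequality.

The new step is Lemma 2. An itemset well ahead of the $(N+1)$-th in the sample stays in the top $N$ when some of its occurrences are deleted. Counting these deletions bounds the probability that it is overestimated by a Chernoff-type factor times the probability that it is in the top $N$ of a smaller sample. The latter probabilities sum to at most $N$, whatever the value of $m$.

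This removes the blocks, the graded tolerances, the sum over blocks, and the argument that confines the output to the first block. It also gives a stronger theorem, because it uses only one inequality of the stopping condition, with half the threshold. The rest of the proof is routine. One deterministic lemma, a one-sided form of the closing step in [9], serves all phases and replaces the separate pairwise analysis of the last phase.

Section 2 fixes the notation. Section 3 treats a single sample, and Section 4 treats the progressive algorithm. Section 5 concludes.

## 2 Preliminaries

A dataset $\mathcal D$ is a finite nonempty multiset of transactions, each a subset of a set $\mathcal I$ of items. An *itemset* is a nonempty subset of $\mathcal I$ with at most $w$ elements, and $m$ is the number of itemsets. Fix $1\le K\le m$ and $\varepsilon,\delta\in(0,1)$.

For a collection $\mathcal T$ of transactions, the *support* of an itemset $x$ is the number of transactions containing $x$, and its *frequency* $f_{\mathcal T}(x)$ is the support divided by $|\mathcal T|$. Let $f_{\mathcal T}^{(\ell)}$ be the $\ell$-th largest of the $m$ frequencies, counted with multiplicity. Suppressing $\mathcal I$, $K$ and $w$ from the notation, we write

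$$\mathrm{TOPK}(\mathcal T)=\bigl\{(x,f_{\mathcal T}(x)) : f_{\mathcal T}(x)\ge f_{\mathcal T}^{(K)}\bigr\}.$$

Let $x_1,\dots,x_K$ be $K$ itemsets of largest frequency in $\mathcal D$, with ties broken in a fixed way.

**Definition 1 ([9]).** *A set $W$ of at least $K$ pairs $(x,f)$, with $x$ an itemset and $f\in[0,1]$, is an $\varepsilon$-approximation to $\mathrm{TOPK}(\mathcal D)$ if:*

- **P1:** *every itemset $x$ listed in $W$ has $f_{\mathcal D}(x)\ge f_{\mathcal D}^{(K)}-\varepsilon$;*
- **P2:** *every itemset $x$ with $f_{\mathcal D}(x)\ge f_{\mathcal D}^{(K)}+\varepsilon$ is listed in $W$;*
- **P3:** *every $(x,f)\in W$ has $|f-f_{\mathcal D}(x)|\le\varepsilon$.*

A *random sample* $\mathcal S$ of size $t$ is a sequence of $t$ independent uniform draws from $\mathcal D$. We call $x$ *overestimated* if $f_{\mathcal S}(x)\ge f_{\mathcal D}(x)+\varepsilon/2$, and *underestimated* if $f_{\mathcal S}(x)\le f_{\mathcal D}(x)-\varepsilon/2$. Hoeffding's inequality gives the following.

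**Fact 1 ([3]).** *In a random sample of size $t$, a fixed itemset is overestimated with probability at most $e^{-\varepsilon^2t/2}$. The same bound holds for being underestimated.*

## 3 Bound on the size of a single sample

**Lemma 1.** *If none of $x_1,\dots,x_K$ is underestimated and no itemset listed in $W=\mathrm{TOPK}(\mathcal S)$ is overestimated, then $W$ is an $\varepsilon$-approximation to $\mathrm{TOPK}(\mathcal D)$.*

*Proof.* Each of $x_1,\dots,x_K$ has sample frequency at least $f_{\mathcal D}^{(K)}-\varepsilon/2$. Since $W$ lists at least $K$ itemsets, one of them has true frequency at most $f_{\mathcal D}^{(K)}$, and hence sample frequency at most $f_{\mathcal D}^{(K)}+\varepsilon/2$. Therefore $|f_{\mathcal S}^{(K)}-f_{\mathcal D}^{(K)}|\le\varepsilon/2$.

**P1.** If $x$ is listed, then $f_{\mathcal D}(x)\ge f_{\mathcal S}^{(K)}-\varepsilon/2\ge f_{\mathcal D}^{(K)}-\varepsilon$.

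**P2.** If $f_{\mathcal D}(x)\ge f_{\mathcal D}^{(K)}+\varepsilon$, then $x$ is among $x_1,\dots,x_K$, so $f_{\mathcal S}(x)\ge f_{\mathcal D}^{(K)}+\varepsilon/2\ge f_{\mathcal S}^{(K)}$.

**P3.** The hypotheses give this for a listed $x$ among $x_1,\dots,x_K$. Any other listed $x$ is not overestimated and has $f_{\mathcal S}(x)\ge f_{\mathcal S}^{(K)}\ge f_{\mathcal D}^{(K)}-\varepsilon/2\ge f_{\mathcal D}(x)-\varepsilon/2$. □

**Theorem 1.** *Let $\mathcal S$ be a random sample of size at least*

$$t^*=\frac{2}{\varepsilon^2}\ln\frac{2m+K(m-K)}{\delta}.$$

*Then $\mathrm{TOPK}(\mathcal S)$ fails to be an $\varepsilon$-approximation to $\mathrm{TOPK}(\mathcal D)$ with probability at most $\delta$, and at most $\delta/2$ if $m\ge K+2$.*

*Proof.* By Lemma 1 and Fact 1, the probability is at most

$$(m+K)\,e^{-\varepsilon^2t^*/2}=\delta\,\frac{m+K}{2m+K(m-K)}.$$

The fraction is at most $1$, and at most $1/2$ if $m-K\ge2$. □

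## 4 Analysis of the progressive sampling algorithm

We recall the algorithm of [9]. For $i,j\ge0$ let

$$t_j=\frac{8}{\varepsilon^2}\Bigl(\ln\frac{8K}{\delta}+j\Bigr),\qquad 
S_j(i)=\sum_{\ell=0}^{i}\Bigl\lfloor \tfrac12\bigl(2K(e/2)^j\bigr)^{(\ell+1)^2}\Bigr\rfloor ,$$

and let $j_{\max}$ be the least $j\ge 0$ with $t_j\ge\min\{|\mathcal D|,t^*\}$. Phase $j<j_{\max}$ stops if its sample $\mathcal S$ satisfies

$$f_{\mathcal S}^{(K)}-f_{\mathcal S}^{(S_j(i-1)+1)}>(i+1)\varepsilon\quad\text{for all } i\ge1 \text{ with } S_j(i-1)<m. \tag{1}$$

> **Algorithm 1 ([9]).**
>
> 1. For $j=0,\dots,j_{\max}-1$: draw a random sample $\mathcal S$ of size at least $t_j$, and return $\mathrm{TOPK}(\mathcal S)$ if (1) holds.
> 2. If $t_{j_{\max}}\ge|\mathcal D|$, return $\mathrm{TOPK}(\mathcal D)$. Otherwise draw a random sample $\mathcal S$ of size at least $t^*$ and return $\mathrm{TOPK}(\mathcal S)$.

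Any sizes fixed in advance that meet these lower bounds are allowed. The samples of different phases may be independent or nested.

Put $N_j=S_j(0)=\lfloor K(e/2)^j\rfloor$. The only consequence of (1) that we shall use is

$$f_{\mathcal S}^{(K)}-f_{\mathcal S}^{(N_j+1)}>\varepsilon. \tag{2}$$

The next lemma shows that such a gap reduces the cost of the union bound from $m$ itemsets to $N_j$.

**Lemma 2.** *Let $1\le N<m$, and let $\mathcal S$ be a random sample of size $t\ge1/\varepsilon$. The probability that some overestimated itemset $x$ has $f_{\mathcal S}(x)>f_{\mathcal S}^{(N+1)}+\varepsilon$ is at most $Ne^{-\varepsilon^2t/8}$.*

*Proof.* Let $r=\lceil\varepsilon t/2\rceil$, so that $r\le\varepsilon t<t$. Call $x$ a *leader* of $\mathcal T$ if $f_{\mathcal T}(x)>f_{\mathcal T}^{(N+1)}$, and let $q_x$ be the probability that $x$ is a leader of a random sample of size $t-r$. A sample has at most $N$ leaders, so $\sum_x q_x\le N$. It therefore suffices to prove

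$$\Pr(E_x)\le q_x\,e^{-\varepsilon^2t/8},$$

where $E_x$ is the event that $x$ is overestimated and $f_{\mathcal S}(x)>f_{\mathcal S}^{(N+1)}+\varepsilon$.

Write $p=f_{\mathcal D}(x)$ and $k=\lceil(p+\varepsilon/2)t\rceil\ge r$. We may assume $p+\varepsilon/2\le1$, since otherwise $E_x$ is empty. Let $Z$ count the sets of $r$ positions in $\mathcal S$ such that

- the $r$ transactions in these positions all contain $x$, and
- $x$ is a leader of the remaining $t-r$ transactions.

For a fixed set of positions the two requirements concern disjoint draws, so

$$\mathbb E[Z]=\binom tr p^r q_x .$$

On $E_x$, at least $k$ positions contain $x$, and the support of $x$ exceeds the $(N+1)$-th largest support by more than $r$. Deleting any $r$ of these positions lowers the support of $x$ by $r$ and raises no support, so it leaves $x$ a leader. Thus $Z\ge\binom kr$ on $E_x$, and Markov's inequality gives

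$$\Pr(E_x)\le\frac{\mathbb E[Z]}{\binom kr}=q_x\prod_{i=0}^{r-1}\frac{p\,(t-i)}{k-i}.$$

For $0\le i<r$ let $u_i=\varepsilon/2-i/t>0$. Since $k-i\ge(p+u_i)t$ and $p+u_i\le1$, the $i$-th factor is at most $p/(p+u_i)\le1-u_i\le e^{-u_i}$. Finally,

$$\sum_{i=0}^{r-1}u_i=r\Bigl(\frac\varepsilon2-\frac{r-1}{2t}\Bigr)\ge\frac{\varepsilon t}{2}\cdot\frac\varepsilon4=\frac{\varepsilon^2t}{8}.\qquad\square$$

We can now prove the main theorem. Its first sentence is Theorem 3 of [9].

**Theorem 2.** *With probability at least $1-\delta$, the output of Algorithm 1 is an $\varepsilon$-approximation to $\mathrm{TOPK}(\mathcal D)$. The same holds if the stopping condition (1) is replaced by (2).*

*Proof.* If $j_{\max}=0$, the output is exact or Theorem 1 applies. So assume $j_{\max}>0$. For $j<j_{\max}$ we have $t_j\le t^*$, which gives $(8Ke^j/\delta)^4\le3Km/\delta$ and hence $m\ge3Ke^j$. In particular $m\ge K+2$ and $m>N_j$. Thus (1) includes the case $i=1$ and implies (2).

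Regard all samples as drawn in advance. If Phase $j<j_{\max}$ stops, then by (2) every itemset $x$ it returns has $f_{\mathcal S}(x)>f_{\mathcal S}^{(N_j+1)}+\varepsilon$. By Lemma 1, a wrong answer requires that one of $x_1,\dots,x_K$ be underestimated, or that such an $x$ be overestimated. Since $t_j\ge1/\varepsilon$, Fact 1 and Lemma 2 bound the probability that Phase $j$ returns a wrong answer by

$$Ke^{-\varepsilon^2t_j/2}+N_je^{-\varepsilon^2t_j/8}\le 2K\Bigl(\frac e2\Bigr)^{j}\cdot\frac{\delta e^{-j}}{8K}=\frac{\delta}{2^{j+2}}.$$

These bounds sum to at most $\delta/2$. Step 2 is exact or, by Theorem 1, errs with probability at most $\delta/2$. The total is at most $\delta$. □

## 5 Conclusions

The guarantee of [9] follows from a single gap in the sample frequencies. The gap keeps the reported itemsets in the top $N_j$ after many transactions are deleted, and counting the deletions shows that they are unlikely to be overestimated.

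On the same samples, the algorithm with condition (2) stops no later than the original one. Its test needs only the $N_j+1$ largest sample frequencies, whereas (1) involves ranks throughout the list of $m$ itemsets. We have not measured the resulting savings experimentally.
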